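\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\small

\title{\bf A short proof of Vritsiou's theorem on hereditary parameters of isotropic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Vritsiou proved the equivalence of two hereditary parameters of an isotropic log-concave measure, one defined through marginals with bounded isotropic constant and the other through negative moments of the Euclidean norm. She also bounded the volume of the $L_p$-centroid bodies from below for all $p$ up to these parameters. We give a short proof of the full theorem. The central part of the original argument, a comparison of the centroid bodies of a measure and of its exponential tilts, is replaced by one application of H\"older's inequality. The slicing theorem is not used.
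\end{abstract}

\section{Introduction}

This note gives a short proof of the theorem by which Vritsiou \cite{V} connected the work of Dafnis and Paouris \cite{DP} on the hyperplane conjecture with that of Klartag and Milman \cite{KM}. The main task in that theorem is to transfer a bound on the density of a marginal from a measure to its exponential tilts. In \cite{V} the bound is translated into the language of centroid bodies, transferred there, and translated back. We observe that it can be transferred directly. The theorem then reduces to an estimate for the volume of one level set of the logarithmic Laplace transform.

We begin with the definitions. If $\mu$ is a probability measure on $\R^n$ with a log-concave density $f_\mu$, we write $\|\mu\|_\infty:=\sup f_\mu$ and call
\[
L_\mu:=\|\mu\|_\infty^{1/n}\,[\det\Cov(\mu)]^{\frac1{2n}}
\]
its isotropic constant. Such a measure is isotropic if it is centered (its barycentre is the origin) and $\Cov(\mu)$ is the identity. The $L_p$-centroid body $Z_p(\mu)$, $p\gr1$, is defined by its support function, and the moments $I_q(\mu)$ are defined for $q>-n$, $q\neq0$, as follows:
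\[
h_{Z_p(\mu)}(\xi):=\Bigl(\int|\langle x,\xi\rangle|^p\,d\mu(x)\Bigr)^{1/p},
\qquad
I_q(\mu):=\Bigl(\int\|x\|_2^q\,d\mu(x)\Bigr)^{1/q}.
\]
Let $\pi_E\mu$ denote the marginal of $\mu$ on a subspace $E$, and $G_{n,k}$ the Grassmann manifold. For isotropic $\mu$ and $A,\delta\gr1$, set
\begin{align*}
r_\sharp(\mu,A)&:=\max\{1\ls k\ls n-1:\ L_{\pi_E\mu}\ls A\ \text{for some}\ E\in G_{n,k}\},\\
q_{-c}(\mu,\delta)&:=\max\{1\ls p\ls n-1:\ I_{-p}(\mu)\gr\delta^{-1}\sqrt n\},
\end{align*}
both being equal to $1$ by convention when $n=1$. The first parameter comes from \cite{V} and the second from \cite{DP}. Their hereditary versions are
\[
r_\sharp^H(\mu,A):=n\inf_{k}\inf_{E\in G_{n,k}}\frac{r_\sharp(\pi_E\mu,A)}{k},
\qquad
q_{-c}^H(\mu,\delta):=n\inf_{k}\inf_{E\in G_{n,k}}\frac{\lfloor q_{-c}(\pi_E\mu,\delta)\rfloor}{k},
\]
where $1\ls k\ls n$.

\begin{theorem}[Vritsiou]\label{th:main}
There are absolute constants $C_1,C_2,c>0$ with the following property. If $\mu$ is an isotropic log-concave measure on $\R^n$ and $A\gr1$, then
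\begin{equation}\label{eq:parameters}
r_\sharp^H(\mu,A)\ls q_{-c}^H(\mu,C_1A)\ls r_\sharp^H(\mu,C_2A)
\end{equation}
and
\begin{equation}\label{eq:volume}
|Z_p(\mu)|^{1/n}\gr\frac cA\sqrt{\frac pn}\qquad\text{for all}\ 1\ls p\ls r_\sharp^H(\mu,A).
\end{equation}
\end{theorem}

The proof in \cite{V} builds on four results about centroid bodies. Two are due to Paouris \cite{Pa1,Pa2}: the relation $|Z_s(\nu)|^{1/s}\simeq f_\nu(0)^{-1/s}$ in dimension $s$, and a formula for $I_{-k}(\mu)$ in terms of a negative mean width of $Z_k(\mu)$. The other two are due to Klartag and Milman \cite{KM}: the stability of centroid bodies under tilting and recentering, and a formula for $|Z_p(\mu)|$ in terms of the covariance matrices of the tilts.

A second proof has been available since Klartag and Lehec \cite{KL}, using a bound of Guan \cite{Gu}, showed that $L_\mu$ is bounded by an absolute constant. Theorem \ref{th:main} follows from this slicing theorem and the version for measures of an inequality of Lutwak, Yang and Zhang \cite{LYZ}. The slicing theorem now has several proofs, among them \cite{Bi,Br,KL2}. The simplest that we know is that of Kipp and Milman \cite{KiM}. It uses the Brenier map in a suitable linear position, Caffarelli's regularity and contraction theorems, and two integral estimates for third derivatives obtained from the Monge--Amp\`ere equation, followed by truncation and approximation.

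The proof below quotes none of these results. It rests on the following inequality (Lemma \ref{lem:tilt}). If $\mu$ is centered and log-concave, $\int e^{\langle x,\xi\rangle}d\mu(x)\ls e^p$, and $\mu_\xi$ is the probability measure proportional to $e^{\langle x,\xi\rangle}d\mu(x)$, then
\begin{equation}\label{eq:tilt}
\|\pi_F\mu_\xi\|_\infty^{1/s}\ls e^2\Bigl(1+\frac ps\Bigr)\|\pi_F\mu\|_\infty^{1/s}
\qquad\text{for all}\ F\in G_{n,s}.
\end{equation}
This is a consequence of H\"older's inequality. It needs no recentering and no assumption on $-\xi$, and it covers at once the cases $s\gr p$ and $s<p$, which are separate in \cite{V}. Centroid bodies appear only when we read off \eqref{eq:volume}, and play no part in the proof of \eqref{eq:parameters}. Besides textbook facts on log-concave densities, we use only Santal\'o's inequality and its reverse. Both of these also underlie \cite{V}, although \cite{KiM} does without them.

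Three ideas of the earlier proof are retained, and proved here in the form we need. The change of variables by the gradient of the logarithmic Laplace transform is from \cite{Kl1,KM}. Bounding the covariance of a tilt one eigenvalue at a time is from \cite{KM,V}. Expressing $I_{-k}$ as an average over marginals is from \cite{Pa2}. In the spirit of \eqref{eq:tilt}, Giannopoulos and Pafis \cite{GP} have recently compared the covariances of tilts by means of relative entropy, for a different purpose.

Section 2 lists the classical facts that we use. Section 3 contains the proof of Theorem \ref{th:main}, and Section 4 two comments on it.

\section{Background material}

\subsection{Notation and preliminaries}

We write $|\cdot|$ for volume in the appropriate dimension and $\omega_n$ for the volume of the Euclidean unit ball $B_2^n$; thus $\omega_n^{1/n}\ls\sqrt{2\pi e/n}$. The rotation invariant probability measures on $S^{n-1}$ and $G_{n,k}$ are $\sigma$ and $\nu_{n,k}$. Absolute positive constants are denoted by $c,C,C'$ and so on, and $a\simeq b$ means $ca\ls b\ls Ca$.

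Let $K\subset\R^n$ be a convex body with the origin in its interior, and let $K^\circ$ be its polar. The inequalities of Santal\'o and of Bourgain and Milman \cite{BM} state that
\begin{align}
|K|\,|K^\circ|&\ls\omega_n^2\quad\text{if the barycentre of $K$ is the origin},\label{eq:santalo}\\
|K|\,|K^\circ|&\gr(c_0/n)^n\quad\text{in all cases}.\label{eq:BM}
\end{align}
For these and the facts that follow, see \cite{BGVV}.

Let $\mu$ be a log-concave probability measure on $\R^n$. Its density decays exponentially, and is positive and continuous near the barycentre. By Pr\'ekopa's theorem, the marginal density
\[
f_{\pi_E\mu}(y)=\int_{y+E^\perp}f_\mu,\qquad y\in E,
\]
is log-concave. Marginals of isotropic measures are isotropic. By Borell's lemma, there is an absolute constant $\beta\gr1$ such that
\begin{equation}\label{eq:borell}
h_{Z_q(\mu)}\ls\beta\max\{1,q/p\}\,h_{Z_p(\mu)}\qquad\text{for all}\ p,q\gr1.
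\end{equation}
In dimension one we have $L_\mu\ls1$ \cite[Lemma 5.5]{LV}. So for isotropic $\mu$ and $A\gr 1$ there is always a marginal of dimension $r_\sharp(\mu,A)\gr1$ with isotropic constant at most $A$, even when $n=1$. Note also that $1\ls r_\sharp^H(\mu,A)\ls r_\sharp(\mu,A)$.

\subsection{Basic tools and relations}

Let $\mu$ be a centered log-concave probability measure on $\R^n$. For $p>0$ put
\[
\Lambda_\mu(\xi):=\log\int e^{\langle x,\xi\rangle}d\mu(x),
\qquad
T_p(\mu):=\{\xi\in\R^n:\Lambda_\mu(\xi)\ls p\}.
\]
The function $\Lambda_\mu$ is convex, vanishes at the origin, and is non-negative by Jensen's inequality. It is lower semicontinuous, finite near the origin, and tends to infinity with $\|\xi\|_2$. Hence $T_p(\mu)$ is a convex body with the origin in its interior. From the definition,
\begin{equation}\label{eq:section}
T_p(\pi_E\mu)=T_p(\mu)\cap E.
\end{equation}
For $\xi\in T_p(\mu)$, the tilt $\mu_\xi$ is the probability measure with log-concave density $e^{\langle x,\xi\rangle-\Lambda_\mu(\xi)}f_\mu(x)$. In the interior of $T_p(\mu)$, differentiation under the integral gives ${\rm Hess}\,\Lambda_\mu(\xi)=\Cov(\mu_\xi)$. This matrix is positive definite, so $\nabla\Lambda_\mu$ is injective there.

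Next let $1\ls k\ls n-1$ be an integer. Writing $f_{\pi_E\mu}(0)=\int_{E^\perp}f_\mu$ in polar coordinates and averaging over $E$, we obtain, as in \cite{Pa2},
\[
\int_{G_{n,k}}f_{\pi_E\mu}(0)\,d\nu_{n,k}(E)
=\frac{(n-k)\omega_{n-k}}{n\omega_n}\int\|x\|_2^{-k}\,d\mu(x).
\]
By Stirling's formula, this gives
\begin{equation}\label{eq:polar}
\Bigl(\int_{G_{n,k}}f_{\pi_E\mu}(0)\,d\nu_{n,k}(E)\Bigr)^{1/k}\simeq\frac{\sqrt n}{I_{-k}(\mu)}.
\end{equation}

Finally, we record three well-known estimates. For (i) see also \cite{FMW}; (ii) is Fradelizi's inequality \cite{Fr} with $4$ in place of $e$.

\begin{lemma}\label{lem:basic}
Let $g$ be a log-concave probability density on $\R^k$.
\begin{itemize}
\item[\rm(i)] For $0<t<1$ we have $\int g^t\ls t^{-k}\|g\|_\infty^{t-1}$.
\item[\rm(ii)] If $g$ is centered, then $\|g\|_\infty\ls4^kg(0)$.
\item[\rm(iii)] If all eigenvalues of $\Cov(g)$ are at most $\lambda$, then $\lambda^{-1/2}\ls12\|g\|_\infty^{1/k}$.
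\end{itemize}
\end{lemma}

\begin{proof}
For (i), integrate $g(x)^tg(y)^{1-t}\ls g(tx+(1-t)y)$ in $x$ and take the supremum over $y$. For (ii), two applications of Jensen's inequality give $\log g(0)\gr\int g\log g\gr-2\log\int\sqrt g$, and we use (i) with $t=1/2$. For (iii), Markov's inequality places half of the mass in a ball of radius $\sqrt{2k\lambda}$, whose volume is at most $(6\sqrt\lambda)^k$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We start with the comparison of marginals.

\begin{lemma}\label{lem:tilt}
Let $\mu$ be a centered log-concave probability measure on $\R^n$, let $p>0$ and let $\xi\in T_p(\mu)$. Then \eqref{eq:tilt} holds for every $1\ls s\ls n$.
\end{lemma}

\begin{proof}
Let $u$ and $g$ be the densities of $\pi_F\mu$ and $\pi_F\mu_\xi$, and let $0<t<1$. We use in turn $\Lambda_\mu\gr0$, H\"older's inequality on each fibre $y+F^\perp$, and Lemma \ref{lem:basic}(i):
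\[
e^{-tp}\ls e^{\Lambda_\mu(t\xi)-t\Lambda_\mu(\xi)}
=\int_{\R^n}f_\mu^{1-t}f_{\mu_\xi}^{\,t}
\ls\int_Fu^{1-t}g^t
\ls t^{-s}\Bigl(\frac{\|u\|_\infty}{\|g\|_\infty}\Bigr)^{1-t}.
\]
For $t=s/(s+p)$ this reads
\[
\Bigl(\frac{\|g\|_\infty}{\|u\|_\infty}\Bigr)^{1/s}
\ls e\Bigl(1+\frac ps\Bigr)^{1+s/p}\ls e^2\Bigl(1+\frac ps\Bigr).\qedhere
\]
\end{proof}

The next estimate is the only place where the definition of $r_\sharp^H$ is used in an essential way.

\begin{proposition}\label{prop:level}
Let $\mu$ be isotropic on $\R^n$, let $A\gr1$ and let $0<p\ls2r_\sharp^H(\mu,A)$. Then
\[
\bigl(|T_p(\mu)|/\omega_n\bigr)^{1/n}\ls CA\sqrt p.
\]
\end{proposition}

\begin{proof}
Write $T=T_p(\mu)$ and fix $\xi\in T$. Let $\lambda_1\ls\cdots\ls\lambda_n$ be the eigenvalues of $\Cov(\mu_\xi)$, and let $E_k$ be spanned by orthonormal eigenvectors for $\lambda_1,\dots,\lambda_k$. By the definition of $r_\sharp^H$, there is a subspace $F\subseteq E_k$ of dimension $s\gr pk/(2n)$ with $\|\pi_F\mu\|_\infty^{1/s}\ls A$. The eigenvalues of $\Cov(\pi_F\mu_\xi)$ are at most $\lambda_k$, so Lemmas \ref{lem:basic}(iii) and \ref{lem:tilt} give
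\[
\lambda_k^{-1/2}\ls12\|\pi_F\mu_\xi\|_\infty^{1/s}\ls12e^2\Bigl(1+\frac ps\Bigr)A\ls36e^2A\,\frac nk.
\]
Multiplying over $k$ and using $n^n/n!\ls e^n$, we get $\det\Cov(\mu_\xi)\gr(36e^3A)^{-2n}$.

Now let $z$ be the barycentre of $T$, and let $U\subseteq T$ be the interior of $(z+T)/2$. If $\xi=(z+\zeta)/2\in U$ and $\eta\in T$, then by convexity
\[
\tfrac12\langle\nabla\Lambda_\mu(\xi),\eta-z\rangle
\ls\Lambda_\mu\bigl(\tfrac{\zeta+\eta}2\bigr)-\Lambda_\mu(\xi)\ls p.
\]
Thus $\nabla\Lambda_\mu$ maps $U$ injectively into $2p\,(T-z)^\circ$. A change of variables and \eqref{eq:santalo} give
\[
\frac{2^{-n}|T|}{(36e^3A)^{2n}}\ls\int_U\det\Cov(\mu_\xi)\,d\xi
\ls(2p)^n|(T-z)^\circ|\ls\frac{(2p)^n\omega_n^2}{|T|},
\]
which is the assertion with $C=72e^3$.
\end{proof}

\begin{proof}[\bf Proof of \eqref{eq:volume}]
We check the standard inclusion $\frac p{2e\beta}Z_p(\mu)^\circ\subseteq T_p(\mu)$ (compare \cite{LW,KM}). If $h_{Z_p(\mu)}(\xi)\ls p/(2e\beta)$, then $h_{Z_j(\mu)}(\xi)\ls\max\{p,j\}/(2e)$ for all $j\gr1$ by \eqref{eq:borell}. Since $p\gr1$, it follows that
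\[
e^{\Lambda_\mu(\xi)}\ls\sum_{j\gr0}\frac{p^j}{(2e)^jj!}+\sum_{j\gr1}\frac{j^j}{(2e)^jj!}
\ls e^{p/(2e)}+1\ls e^p,
\]
as claimed. Proposition \ref{prop:level} now gives $|Z_p(\mu)^\circ|^{1/n}\ls CA/\sqrt{pn}$, and \eqref{eq:volume} follows from \eqref{eq:BM}.
\end{proof}

For the negative moments we use the sections of the same level set. The following lemma is a dual, one-sided form of estimates in \cite{Kl2,Pa2}.

\begin{lemma}\label{lem:origin}
If $\nu$ is a centered log-concave probability measure on $\R^k$, then $f_\nu(0)\ls C^k|T_k(\nu)|$.
\end{lemma}

\begin{proof}
Write $f_\nu=f_\nu(0)e^{-V}$, where $V$ is convex and $V(0)=0$. The closure $K$ of $\{V\ls k\}$ is a convex body with the origin in its interior, and $|K|\ls e^k/f_\nu(0)$. If $k<V(x)<\infty$, then $kx/V(x)\in K$ by convexity. Hence every $\xi\in\frac k2K^\circ$ satisfies $\langle x,\xi\rangle\ls\frac12\max\{k,V(x)\}$ for all $x$. By Lemma \ref{lem:basic}(i),
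\[
e^{\Lambda_\nu(\xi)}\ls e^{k/2}+\sqrt{f_\nu(0)}\int\sqrt{f_\nu}\ls e^{k/2}+2^k\ls e^{2k},
\]
and so $\Lambda_\nu(\xi/2)\ls k$. Thus $\frac k4K^\circ\subseteq T_k(\nu)$, and \eqref{eq:BM} gives
\[
|T_k(\nu)|\gr\frac{(c_0/4)^k}{|K|}\gr\Bigl(\frac{c_0}{4e}\Bigr)^kf_\nu(0).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:chain}
There are absolute constants $C_1,C_2\gr1$ such that every isotropic $\mu$ on $\R^n$ and every $A\gr1$ satisfy
\[
r_\sharp^H(\mu,A)\ls\lfloor q_{-c}(\mu,C_1A)\rfloor\ls r_\sharp(\mu,C_2A).
\]
\end{corollary}

\begin{proof}
For $n=1$ all three terms equal $1$. Let $n\gr2$ and $k=\lceil r_\sharp^H(\mu,A)\rceil$, so that $k\ls n-1$ and $k\ls2r_\sharp^H(\mu,A)$. Let $\rho$ be the radial function of $T=T_k(\mu)$. Lemma \ref{lem:origin} with \eqref{eq:section}, polar coordinates, H\"older's inequality and Proposition \ref{prop:level} give
\begin{align*}
\int_{G_{n,k}}f_{\pi_E\mu}(0)\,d\nu_{n,k}(E)
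&\ls C^k\int_{G_{n,k}}|T\cap E|\,d\nu_{n,k}(E)
=C^k\omega_k\int_{S^{n-1}}\rho^k\,d\sigma\\
&\ls C^k\omega_k\bigl(|T|/\omega_n\bigr)^{k/n}\ls(C'A)^k.
\end{align*}
By \eqref{eq:polar} we get $I_{-k}(\mu)\gr\sqrt n/(C_1A)$, which proves the first inequality.

Next let $m=\lfloor q_{-c}(\mu,C_1A)\rfloor$. Since $I_q(\mu)$ increases with $q$, we have $I_{-m}(\mu)\gr\sqrt n/(C_1A)$. By \eqref{eq:polar}, some $E\in G_{n,m}$ satisfies $f_{\pi_E\mu}(0)^{1/m}\ls CC_1A$. Lemma \ref{lem:basic}(ii) then gives $L_{\pi_E\mu}\ls4CC_1A$, which proves the second inequality.
\end{proof}

\begin{proof}[\bf Proof of \eqref{eq:parameters}]
Let $E\in G_{n,k}$. Every marginal of $\pi_E\mu$ is a marginal of $\mu$. This and Corollary \ref{cor:chain}, applied to $\pi_E\mu$, give
\[
\frac{r_\sharp^H(\mu,A)}n\ls\frac{r_\sharp^H(\pi_E\mu,A)}k
\ls\frac{\lfloor q_{-c}(\pi_E\mu,C_1A)\rfloor}k\ls\frac{r_\sharp(\pi_E\mu,C_2A)}k.
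\]
Taking the infimum over $k$ and $E$ completes the proof of Theorem \ref{th:main}.
\end{proof}

\section{Further remarks}

Lemma \ref{lem:tilt} is optimal, apart from the factor $e^2$, for all $p$ and $s$. Let $\mu$ be uniform on $[-1,1]^n$, let $F$ be spanned by the coordinate vectors $e_1,\dots,e_s$, and let $\xi=a(e_1+\dots+e_s)$ with $a=p/s$. Then $\Lambda_\mu(\xi)\ls p$, while
\[
\Bigl(\frac{\|\pi_F\mu_\xi\|_\infty}{\|\pi_F\mu\|_\infty}\Bigr)^{1/s}=a+a\coth a\gr1+\frac ps.
\]

If one accepts the loss of a constant factor in the order of the negative moment, then neither tilts nor volume products are needed to bound it. Let $\mu$ be isotropic, $r=r_\sharp^H(\mu,A)$ and $B=\varepsilon\sqrt nB_2^n$, where $0<\varepsilon\ls1/(17A)$. Let $\nu$ be $\mu$ conditioned on $B$. The trace of $\Cov(\nu)$ is at most $\varepsilon^2n$, so at least half of its eigenvalues are at most $2\varepsilon^2$. The span of the corresponding eigenvectors contains a subspace $F$ of dimension $s\gr r/2$ with $\|\pi_F\mu\|_\infty\ls A^s$. By Lemma \ref{lem:basic}(iii),
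\[
(17\varepsilon)^{-s}\ls\|\pi_F\nu\|_\infty\ls\frac{A^s}{\mu(B)},
\qquad\text{and hence}\qquad
\mu(\varepsilon\sqrt nB_2^n)\ls(17A\varepsilon)^{r/2}.
\]
Integrating this estimate gives $I_{-r/4}(\mu)\gr c\sqrt n/A$. The argument of Section 3 improves the order $r/4$ to $\lceil r\rceil$, which is what \eqref{eq:parameters} requires.

\end{document}
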